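\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\per}{\ell}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ze}{\mathcal{Z}}
\newcommand{\Fi}{\mathcal{F}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}

\renewcommand{\labelenumi}{(\roman{enumi})}
\renewcommand{\theenumi}{\roman{enumi}}
\numberwithin{equation}{section}

\begin{document}

\title[Growth of Sobolev norms]{Growth of Sobolev norms for periodic solutions of the Camassa--Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
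 We show that a nonzero smooth periodic solution of the Camassa--Holm equation whose momentum has a zero but does not change sign is unbounded in $H^s$ for every $s>5/2$.
 If all zeros have finite order, then the norm grows like $|t|^{s-5/2+o(1)}$ along a set of times of density one.
\end{abstract}

\maketitle

\section{Introduction}

The Camassa--Holm equation
\begin{equation}\label{eqnCH}
 u_t-u_{xxt}=2u_xu_{xx}-3uu_x+uu_{xxx}
\end{equation}
describes unidirectional waves on shallow water \cite{caho93,cola09}. In terms of the momentum $\omega=u-u_{xx}$, it is the transport equation
\begin{equation}\label{eqnTransport}
 \omega_t+u\omega_x+2u_x\omega=0.
\end{equation}
The life span of a smooth periodic solution is decided by the sign of $\omega$. The solution exists and stays smooth for all times if $\omega$ does not change sign \cite{co97,coes98}, and it breaks in finite time otherwise; see \cite{mc98,mc04} and, for a recent treatment that includes the periodic case, \cite{liluyi26}.

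Much of what is known about large times comes from the isospectral problem
\begin{equation}\label{eqnISP}
 -f''+\frac14 f=z\,\omega f.
\end{equation}
When $\omega$ is strictly positive, a Liouville transformation turns~\eqref{eqnISP} into Hill's equation. The periodic inverse problem was studied under this assumption in \cite{baklko03,co98,ko04}, and Constantin and McKean \cite{comc99} integrated the flow on the isospectral tori. Eckhardt and Kostenko \cite{ecko20} proved that the isospectral sets of periodic conservative multi-peakons are tori as well, and with Nicolussi \cite{eckoni20} they extended the direct theory to the whole energy space. These results suggest that the conserved spectrum keeps a global periodic solution under control forever.

In this article, we show that this fails, as far as regularity is concerned, for every nonzero smooth global solution to which the Liouville transformation does not apply. These are the solutions whose momentum touches zero, so that they lie on the threshold of wave breaking. For them, higher conserved quantities like the integral of $\omega_x^2\omega^{-5/2}+4\omega^{-1/2}$ are infinite, and the standard estimates allow exponential growth. We fix a period $\per>0$ and, because of the symmetry $u(x,t)\mapsto -u(-x,t)$, consider only non-negative momentum.

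\begin{definition}
 The set $\D$ consists of all smooth, real-valued, $\per$-periodic functions $u$ for which $\omega=u-u''$ is non-negative and not identically zero.
\end{definition}

\begin{definition}
 The set $\Ze$ consists of all $u$ in $\D$ for which $\omega$ has a zero. The set $\Fi$ consists of all $u$ in $\Ze$ for which every zero of $\omega$ has finite order.
\end{definition}

The set $\Fi$ contains all real analytic functions in $\Ze$, as well as an open and dense subset of $\Ze$. We will prove that every solution with initial data in $\Ze$ satisfies
\begin{equation}\label{eqnIntroLow}
 \|u(t)\|_{H^s}\geq |t|^{s-5/2-\eps},\qquad s>5/2,\quad \eps>0,
\end{equation}
outside of a set of times of density zero (Theorem~\ref{thmLower}), and that no solution with initial data in $\D$ grows faster than $\exp(|t|^\eps)$ (Theorem~\ref{thmUpper}). For initial data in $\Fi$, the exponent in~\eqref{eqnIntroLow} is exact, whatever the number and the orders of the zeros are. More precisely, we have
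\begin{equation}\label{eqnIntroMain}
 \|u(t)\|_{H^s}=|t|^{s-5/2+o(1)},\qquad s\geq5/2,
\end{equation}
along a set of times of density one (Theorem~\ref{thmExact}). When $s$ is large, the norm lies between two positive powers of $|t|$ at all large times (Theorem~\ref{thmAll}). For example, the $H^3$ norm of the solution with initial data $1+\frac12\cos x$ grows like $|t|^{1/2+o(1)}$ at most times. The growth is caused by a hole in the momentum which travels with the zero. Its width shrinks like $1/|t|$, while its walls typically keep a height of order one.

Whether smooth solutions of Hamiltonian equations on a compact domain can have unbounded Sobolev norms is a question that goes back to Bourgain \cite{bo00}. Arbitrarily large finite growth was obtained for the cubic Schr\"odinger equation on the two-dimensional torus in \cite{ckstt10}, and G\'erard and Grellier \cite{gegr17} proved that generic solutions of the cubic Szeg\H{o} equation, which is integrable, are unbounded. For~\eqref{eqnCH} on the line, decaying solutions split asymptotically into peakons \cite{ecte13}, but this mechanism needs room for the peakons to separate. We are not aware of an earlier example of a smooth global periodic solution of~\eqref{eqnCH} with unbounded Sobolev norms.

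We begin with the Floquet theory of~\eqref{eqnISP} on the negative real axis. Next we derive a trace formula with a non-negative density and compute its high energy limit, to which each zero of $\omega$ makes an explicit contribution. After drawing local consequences from this, we turn to the time evolution. The central observation, Proposition~\ref{propAverage}, is that the flux of this density controls the Weyl--Titchmarsh function from both sides along every single characteristic. The last section contains the results about Sobolev norms.

Several ingredients are borrowed. Conservation laws for~\eqref{eqnCH} have long been generated from the Riccati equation; see \cite{le05}. The use of a microscopic conservation law at large negative energy to obtain space-time bounds is modelled on the work of Killip and Vi\c{s}an \cite{kivi19} on the Korteweg--de Vries equation. The quantity $\En$ below is a periodic relative of the entropy used by Bessonov and Denisov \cite{bede20} for strings and canonical systems. The estimate~\eqref{eqnKac} is a classical one for Krein strings \cite{kowa82}, and the constant in Lemma~\ref{lemModel} is the connection coefficient at a multiple turning point \cite{ol77}.

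\subsection*{Notation}
All norms are taken over one period and $\hat f_k$, $k\in\Z$, denotes the Fourier coefficients of $f$. Note that $\|u\|_{H^s}$ is comparable to $\|\omega\|_{H^{s-2}}$, and $\|u\|_{C^n}$ to $\|\omega\|_{C^{n-2}}$ if $n\geq2$. The letters $c$ and $C$ stand for positive constants. They may depend on the initial data and on the order of a norm or derivative, but never on the variables $x$, $\xi$, $t$ or the parameters $\kappa$, $\tau$, $T$. We write $A\asymp B$ if $cB\leq A\leq CB$.

A set $S\subseteq\R$ has {\em density zero} if $|S\cap[-T,T]|=o(T)$ as $T\to\infty$. A function $F$ tends to $\alpha$ {\em in density} if the set where $|F-\alpha|>\eps$ has density zero for every $\eps>0$. This is equivalent to $F(t)\to\alpha$ as $|t|\to\infty$ outside of one set of density zero.

\section{Floquet theory}

Time plays no role in this and the next two sections. We fix a function $u$ in $\D$ and consider~\eqref{eqnISP} for $z=-\kappa^2$ with $\kappa\geq1$, that is,
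\begin{equation}\label{eqnDE}
 f''=V_\kappa f,\qquad V_\kappa=\frac14+\kappa^2\omega.
\end{equation}
The monodromy matrix, which maps $(f(0),f'(0))$ to $(f(\per),f'(\per))$, has determinant one. Half of its trace is {\em the Floquet discriminant} $\Delta$, an entire function of $z$. For our values of $z$, all entries of this matrix are positive. Hence it has a simple eigenvalue $\E^{\theta(\kappa)}>1$ with a positive eigenvector, and
\begin{equation}
 \Delta(-\kappa^2)=\cosh\theta(\kappa).
\end{equation}
The corresponding solution $\psi$ satisfies $\psi(x+\per)=\E^{\theta(\kappa)}\psi(x)$, and both $\psi$ and $\psi'$ are positive on $\R$. {\em The Weyl--Titchmarsh function}
\begin{equation}
 m_\kappa(x)=\frac{\psi'(x)}{\psi(x)},\quad x\in\R,
\end{equation}
is thus a positive periodic solution of the Riccati equation
\begin{equation}\label{eqnRiccati}
 m_\kappa'+m_\kappa^2=V_\kappa.
\end{equation}
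We omit the index $\kappa$ when only one value of it is involved.

\begin{lemma}
 We have $1/2\leq m\leq\max\sqrt V$ and, for all $x\in\R$ and $h>0$,
 \begin{equation}\label{eqnKac}
  \frac12\min\biggl(\frac1h,\int_{x-h}^xV(y)dy\biggr)\leq m(x)\leq\frac1h+\int_{x-h}^xV(y)dy.
 \end{equation}
\end{lemma}

\begin{proof}
 The first claim holds because $m^2=V$ at the extrema of $m$. The function $f=\psi/\psi(x)$ is positive, increasing and convex, with
 \[
  m(x)=f'(x)=f'(x-h)+\int_{x-h}^xV(y)f(y)dy.
 \]
 On $[x-h,x]$ we have $f\leq1$, and convexity gives $f'(x-h)\leq1/h$. This proves the upper bound. If $m(x)\leq1/(2h)$, then $f\geq1/2$ on $[x-h,x]$, which proves the lower bound.
\end{proof}

In particular, the choice $h=\per$ gives the crude bounds
\begin{equation}\label{eqnCrude}
 1/2\leq m_\kappa\leq C\kappa^2,
\end{equation}
where $C$ depends only on $\per$ and the mean of $\omega$.

\begin{lemma}\label{lemIntegrals}
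 We have the identities
 \[
  \int_0^\per m^2dx=\int_0^\per Vdx,\qquad \int_0^\per m\,dx=\int_0^\per\frac Vm\,dx=\theta(\kappa),\qquad \int_0^\per\frac V{m^2}\,dx=\per.
 \]
\end{lemma}

\begin{proof}
 Divide~\eqref{eqnRiccati} by $1$, $m$ and $m^2$, respectively, and integrate over a period.
\end{proof}

\section{Trace formulas}

Let us introduce the positive function
\begin{equation}\label{eqnDensity}
 e_\kappa=m_\kappa+\frac{V_\kappa}{m_\kappa}-2\kappa\sqrt\omega=\frac{(m_\kappa-\kappa\sqrt\omega)^2+1/4}{m_\kappa},
\end{equation}
as well as the quantities
\begin{equation}
 \En(\kappa)=\int_0^\per e_\kappa\,dx,\qquad \Lambda=\int_0^\per\sqrt\omega\,dx>0.
\end{equation}
Lemma~\ref{lemIntegrals} immediately gives the trace formula
\begin{equation}\label{eqnTrace}
 \En(\kappa)=2\,\mathrm{arcosh}\,\Delta(-\kappa^2)-2\kappa\Lambda.
\end{equation}
In order to estimate $\En$, it is convenient to use the function $\phi=\log(m/\sqrt V)$, for which
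\begin{equation}\label{eqnPhi}
 \phi'=-2\sqrt V\sinh\phi-\frac{V'}{2V},\qquad e\leq2\sqrt V(\cosh\phi-1)+\frac1{2\sqrt V}.
\end{equation}

\begin{proposition}\label{propSmooth}
 For every $\eps>0$, we have $\En(\kappa)=O(\kappa^\eps)$ as $\kappa\to\infty$. If $\omega$ has only finitely many intervals of monotonicity in a period, then $\En(\kappa)=O(\log\kappa)$.
\end{proposition}

\begin{proof}
 We multiply the first equation in~\eqref{eqnPhi} by the sign of $\phi$ and integrate over a period. Since $\cosh\phi-1\leq|\sinh\phi|$, this leads to
 \[
  \En(\kappa)\leq\per+\frac12\int_0^\per\frac{|V'|}V\,dx,
 \]
 which implies the second claim. By \cite[Lemma~1]{cojasp83}, the $N$-th root of a non-negative function of class $C^N$ on a compact interval is absolutely continuous. As $|V'|/V\leq C\kappa^{2/N}|(\omega^{1/N})'|$ almost everywhere and $N$ is arbitrary, the first claim follows.
\end{proof}

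For functions in $\Fi$, the limit of $\En$ can be computed. We first treat a single zero, in a form that also allows $\omega$ to vary. For an even integer $n\geq2$, set
\begin{equation}
 E_n=-2\log\sin\frac{\pi}{n+2},
\end{equation}
and note that $E_n$ is strictly increasing in $n$.

\begin{lemma}\label{lemModel}
 Consider sequences of functions $u$ in $\D$, parameters $\kappa\geq1$, points $x_0\in\R$ and positive numbers $h\to0$ such that $\kappa^2h^2\omega(x_0+hy)\to y^n$ locally uniformly in $y\in\R$. Then
 \[
  h\,m_\kappa(x_0+hy)\to\alpha_n(y),\qquad h\,e_\kappa(x_0+hy)\to\frac{(\alpha_n(y)-|y|^{n/2})^2}{\alpha_n(y)},
 \]
 locally uniformly, where $\alpha_n$ is a positive function depending only on $n$, with $\alpha_n(y)\sim|y|^{n/2}$ as $|y|\to\infty$. The integral of the second limit over $\R$ equals $E_n$.
\end{lemma}

\begin{proof}
 By~\eqref{eqnKac} and~\eqref{eqnRiccati}, the functions $h\,m_\kappa(x_0+hy)$ are locally bounded, locally bounded away from zero and locally equicontinuous. Every limit is a positive solution of $\alpha'+\alpha^2=y^n$ on $\R$, and hence the logarithmic derivative of a positive increasing solution of $f''=y^nf$. Such a solution is bounded near $-\infty$ and therefore unique up to a factor. In terms of modified Bessel functions, it is given by
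 \[
  f(y)=\sqrt{|y|}\,\bigl(I_{-\nu}(\zeta)+\mathrm{sgn}(y)I_\nu(\zeta)\bigr),\qquad \nu=\frac1{n+2},\quad \zeta=\int_0^{|y|}r^{n/2}dr.
 \]
 This proves convergence. The asymptotics of $I_{\pm\nu}$ and of $I_{-\nu}-I_\nu=2\pi^{-1}\sin(\pi\nu)K_\nu$ show that $\alpha_n(y)\sim|y|^{n/2}$ and that $f(y)/f(-y)\sim\E^{2\zeta}/\sin(\pi\nu)$ as $y\to\infty$. It remains to note that the second limit is equal to $(\log(ff'))'-2|y|^{n/2}$.
\end{proof}

\begin{proposition}\label{propLimit}
 Suppose that $u$ belongs to $\Fi$ and let $n_1,\ldots,n_r$ be the orders of the zeros of $\omega$ in one period. Then
 \begin{equation}
  \lim_{\kappa\to\infty}\En(\kappa)=E_{n_1}+\dots+E_{n_r}.
 \end{equation}
 In particular, the function $\En$ is bounded on $[1,\infty)$.
\end{proposition}

\begin{proof}
 Let $x_1<\dots<x_r$ be these zeros, with $\omega(x)\sim c_i(x-x_i)^{n_i}$ near $x_i$, and set $h_i=(c_i\kappa^2)^{-1/(n_i+2)}$. By Lemma~\ref{lemModel}, the integral of $e_\kappa$ over $[x_i-Rh_i,x_i+Rh_i]$ tends to $E_{n_i}$ if we first let $\kappa\to\infty$ and then $R\to\infty$.

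 Let $[a,b]$ be one of the remaining intervals, with $a=x_i+Rh_i$. We multiply the first equation in~\eqref{eqnPhi} by $\phi$ and use that both $\phi^2$ and $2(\cosh\phi-1)$ are at most $\phi\sinh\phi$. This gives
 \[
  \int_a^be\,dx\leq\frac{\phi(a)^2}2+\int_a^b\frac{V'^2}{16V^{5/2}}\,dx+\int_0^\per\frac{dx}{2\sqrt V}.
 \]
 The first term vanishes in the same double limit by Lemma~\ref{lemModel}, and the third one by dominated convergence. Since $\omega'^2\omega^{-5/2}\leq C|x-x_j|^{-2-n_j/2}$ near each zero $x_j$, the second term is at most $C(\kappa^{-1}+R^{-2})$ for $R\geq1$.
\end{proof}

\section{Local estimates}\label{secLocal}

In this section, we suppose that $u$ belongs to $\Fi$ and set $E=\sup_{\kappa\geq1}\En(\kappa)$. All constants will depend only on $E$, $\Lambda$ and $\per$. A compact interval $Q$ will be called a {\em $\kappa$-cell} if
\begin{equation}
 \kappa\int_Q\sqrt\omega\,dx=\Lambda.
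\end{equation}
When $\kappa$ is an integer, a period can be divided into $\kappa$ such cells.

\begin{lemma}\label{lemCell}
 If $Q$ is a $\kappa$-cell and $x\in Q$, then
 \begin{equation}\label{eqnCell}
  m_\kappa(x)\asymp\frac1{|Q|}\asymp\kappa^2\int_Q\omega\,dy.
 \end{equation}
 Moreover, there is a $\delta\in(0,1)$ such that
 \begin{equation}\label{eqnDoubling}
  c\Bigl(\frac\kappa\tau\Bigr)^\delta\leq\frac{m_\kappa(x)}{m_\tau(x)}\leq C\Bigl(\frac\kappa\tau\Bigr)^{2-\delta},\qquad x\in\R,\quad 1\leq\tau\leq\kappa.
 \end{equation}
\end{lemma}

\begin{proof}
 The integral of $m+V/m$ over $Q$ is at most $E+2\Lambda$. Because $|m'/m|\leq m+V/m$, any two values of $m$ on $Q$ are comparable. It follows that $m(x)|Q|\leq C$ and $\kappa^2\int_Q\omega\,dy\leq Cm(x)$. Together with the inequality $\Lambda^2\leq|Q|\kappa^2\int_Q\omega\,dy$, this proves~\eqref{eqnCell}.

 Now split a $\tau$-cell into two $2\tau$-cells. Applying~\eqref{eqnCell} at their common endpoint, we see that the two have comparable lengths and carry comparable integrals of $\omega$. Hence each bisection reduces both quantities at least by a fixed factor $2^{-\delta}$. For every $x$ we thus find a $\tau$-cell $Q$ and a $\kappa$-cell $Q'$ with $x\in Q'\subseteq Q$ such that
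 \[
  |Q'|\leq C(\tau/\kappa)^\delta|Q|,\qquad \int_{Q'}\omega\,dy\leq C(\tau/\kappa)^\delta\int_Q\omega\,dy.
 \]
 In view of~\eqref{eqnCell}, these are the two inequalities in~\eqref{eqnDoubling}.
\end{proof}

In particular, we have $m_\kappa\geq c\kappa^\delta$. Inserting this into the upper bound in~\eqref{eqnKac}, with $\kappa^\delta$ a large multiple of $1/h$, we obtain
\begin{equation}\label{eqnMass}
 \int_{x-h}^x\omega\,dy\geq c\,h^{2/\delta},\qquad x\in\R,\quad 0<h\leq1.
\end{equation}
The next result says that the ratio $m_\kappa/\kappa$ hardly changes when $\kappa$ is doubled, except on a few cells.

\begin{lemma}\label{lemSquare}
 Let $\kappa$ be an integer and set $q_\kappa=\log(m_{2\kappa}/(2m_\kappa))$. For every division of a period into $\kappa$-cells $Q$, we have
 \begin{equation}
  \sum_Q\max_Qq_\kappa^2\leq C.
 \end{equation}
\end{lemma}

\begin{proof}
 Let $\eps_Q^2$ be the integral of $e_\kappa+e_{2\kappa}$ over $Q$, so that $\sum_Q\eps_Q^2\leq2E$. For $\tau\in\{\kappa,2\kappa\}$, we have
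 \[
  \Bigl(\frac{m_\tau'}{m_\tau}\Bigr)^2=\Bigl(m_\tau+\frac{V_\tau}{m_\tau}\Bigr)^2-4V_\tau\leq e_\tau\bigl(e_\tau+4\tau\sqrt\omega\bigr).
 \]
 By the Cauchy--Schwarz inequality, the variation of $\log m_\tau$ on $Q$ is $O(\eps_Q)$. Integrating the identity $2m_\tau=2\tau\sqrt\omega+e_\tau-m_\tau'/m_\tau$ over $Q$ then shows that
 \[
  \frac{\kappa|Q|}{\tau\Lambda}\,m_\tau(x)=1+O(\eps_Q),\quad x\in Q.
 \]
 The left-hand side is bounded away from zero by Lemma~\ref{lemCell}, so its logarithm is $O(\eps_Q)$. Taking the difference for the two values of $\tau$ gives $|q_\kappa|\leq C\eps_Q$ on $Q$.
\end{proof}

\begin{lemma}\label{lemFourier}
 With $M=(1+\max\omega)^{1/2}$, we have
 \begin{equation}
  \sum_{|k|\geq\kappa}|\hat\omega_k|^2\leq\frac{CM^5}\kappa,\quad\kappa\geq1.
 \end{equation}
\end{lemma}

\begin{proof}
 Both $m$ and $\kappa\sqrt\omega$ are at most $\kappa M$. Hence~\eqref{eqnRiccati} and~\eqref{eqnDensity} show that $(\kappa^2\omega-m^2)^2$ and $m'^2$ are at most $8\kappa^2M^2me\leq8\kappa^3M^3e$. The function $g=m^2/\kappa^2$ therefore satisfies $\|\omega-g\|_{L^2}^2\leq CM^3/\kappa$ and $\|g'\|_{L^2}^2\leq CM^5\kappa$, which implies the claim.
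\end{proof}

\section{Characteristics}

From now on, $u$ is the global smooth solution of~\eqref{eqnCH} with initial data $u_0$ in $\D$, and $\omega_0$ is its initial momentum. The characteristics are defined by $\eta_t=u(\eta,t)$ and $\eta(\xi,0)=\xi$. With $J=\eta_\xi>0$, equation~\eqref{eqnTransport} becomes
\begin{equation}\label{eqnPush}
 \omega(\eta(\xi,t),t)\,J(\xi,t)^2=\omega_0(\xi).
\end{equation}
Thus zeros of $\omega$ move along characteristics and keep their order, the number $\Lambda$ is conserved, and the flow maps $\kappa$-cells to $\kappa$-cells. The mean of $\omega$ is conserved too. Since $u$ is the convolution of $\omega$ with a strictly positive periodic Lipschitz function, we have
\begin{equation}\label{eqnBoundsu}
 c\leq u\leq C,\qquad |u_x|\leq C.
\end{equation}
The functions $m_\kappa$ and $e_\kappa$ now depend on time, and we complement them with
\begin{equation}\label{eqnFlux}
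 j_\kappa=\frac{m_\kappa}{2\kappa^2}+\frac{w_\kappa}{2m_\kappa},\qquad w_\kappa=u+\frac1{4\kappa^2}\asymp1.
\end{equation}
Whenever such a function is combined with $J$ or integrated over time, it is evaluated along a characteristic, that is, at $(\eta(\xi,t),t)$.

\begin{lemma}\label{lemEvolution}
 Along every characteristic, we have
 \begin{equation}\label{eqnLogJm}
  \frac d{dt}\log(Jm)=\frac w{2m}-\frac m{2\kappa^2},
 \end{equation}
 and the modulus of the right-hand side is at most $j$. For any two characteristics $x_1(t)$ and $x_2(t)$, we have
 \begin{equation}\label{eqnConservation}
  \frac d{dt}\int_{x_1(t)}^{x_2(t)}e\,dx=j(x_2(t),t)-j(x_1(t),t).
 \end{equation}
 In particular, the functions $\En$ and $\Delta$ do not depend on time.
\end{lemma}

\begin{proof}
 Set $v=1/(2\kappa^2)-u$. By~\eqref{eqnRiccati} and~\eqref{eqnTransport}, we have
 \[
  (\partial_x+2m)\Bigl(vm-\frac{v_x}2\Bigr)_x=vV_x+2v_xV-\frac{v_{xxx}}2=\kappa^2\omega_t=(\partial_x+2m)m_t.
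 \]
 As $m$ is positive, the operator $\partial_x+2m$ is injective on periodic functions, and so
 \begin{equation}\label{eqnmt}
  m_t+(um)_x=\frac12\Bigl(u_x+\frac m{\kappa^2}\Bigr)_x=\frac w2-\frac{m^2}{2\kappa^2}.
 \end{equation}
 Together with $J_t=u_xJ$, this gives~\eqref{eqnLogJm}. Next, we write $e=2m+(\log m)_x-2\kappa\sqrt\omega$. The integral of the last term between two characteristics is constant. By~\eqref{eqnmt} and~\eqref{eqnLogJm}, the time derivative of the integral of the other two terms is the increment of
 \[
  \Bigl(u_x+\frac m{\kappa^2}\Bigr)+\Bigl(\frac w{2m}-\frac m{2\kappa^2}-u_x\Bigr)=j
 \]
 between $x_1(t)$ and $x_2(t)$. The last claim follows upon taking $x_2=x_1+\per$ and using~\eqref{eqnTrace}.
\end{proof}

Consequently, the estimates of Section~\ref{secLocal} hold uniformly in time when $u_0$ belongs to $\Fi$. Both the lower and the upper bounds for the norms rest on the following estimate.

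\begin{proposition}\label{propAverage}
 For every characteristic, every bounded time interval $I$ and every $\kappa\geq1$, we have
 \begin{equation}\label{eqnAverage}
  \int_Ij_\kappa\,dt\leq\frac{C|I|}\kappa+\En(\kappa).
 \end{equation}
\end{proposition}

\begin{proof}
 Denote the left-hand side by $\Phi(\xi)$, where $\xi$ is the initial point of the characteristic. If $\xi_1<\xi_2\leq\xi_1+\per$, then~\eqref{eqnConservation} shows that $\Phi(\xi_2)-\Phi(\xi_1)$ is the difference of two numbers in $[0,\En(\kappa)]$. Hence $\Phi$ differs from any of its averages by at most $\En(\kappa)$. We average with the weight $\sqrt{\omega_0}/\Lambda$. By~\eqref{eqnPush}, we have
 \[
  \int_0^\per\Phi\sqrt{\omega_0}\,d\xi=\int_I\int_0^\per j\sqrt\omega\,dx\,dt.
 \]
 Lemma~\ref{lemIntegrals} and the Cauchy--Schwarz inequality give
 \[
  \int_0^\per m\sqrt\omega\,dx\leq C\kappa,\qquad \int_0^\per\frac{\sqrt\omega}m\,dx\leq\frac1\kappa\int_0^\per\frac{\sqrt V}m\,dx\leq\frac\per\kappa,
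 \]
 so that the inner integral above is at most $C/\kappa$.
\end{proof}

Our next aim is to bound derivatives of $\omega$ in terms of the Weyl--Titchmarsh function. This requires an elementary fact about the flow map.

\begin{lemma}\label{lemDerivatives}
 Fix $\xi\in\R$ and $T\geq1$. Suppose that $\beta$, $\rho$ and $K_0,K_1,\ldots$ are positive numbers such that, at the point $\xi$,
 \[
  \max_{|t|\leq T}\Bigl(J+\frac\rho J\Bigr)+\int_{-T}^T\Bigl(J+\frac\rho J\Bigr)dt\leq\beta,\qquad |\omega_0^{(n)}(\xi)|\leq K_n\rho\beta^n,\quad n\geq0.
 \]
 Then $|\partial_x^n\omega|\leq C_n\rho\beta^nJ^{-n-2}$ along this characteristic for $|t|\leq T$, where $C_n$ depends only on $K_0,\ldots,K_n$ and the constants in~\eqref{eqnBoundsu}.
\end{lemma}

\begin{proof}
 The functions $U=u(\eta,t)$, $W=u_x(\eta,t)$ and $\lambda=\log J$ satisfy
 \[
  U_\xi=JW,\qquad W_\xi=JU-\frac{\omega_0}J,\qquad \lambda_\xi=\int_0^t\Bigl(JU-\frac{\omega_0}J\Bigr)dt'.
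 \]
 We claim that the $n$-th derivatives of $U$, $W$ and $\lambda$ with respect to $\xi$ are $O(\beta^n)$ for all $n\geq1$. Suppose that this holds up to order $n$, which is an empty assumption when $n=0$. Then $\partial_\xi^iJ^{\pm1}=O(J^{\pm1}\beta^i)$ for $i\leq n$, and so the $n$-th derivatives of $JW$ and $JU-\omega_0/J$ are $O((J+\rho/J)\beta^n)$. By our hypothesis, these bounds as well as their time integrals are $O(\beta^{n+1})$, which completes the induction. It remains to apply $(J^{-1}\partial_\xi)^n$ to $\omega_0J^{-2}$.
\end{proof}

\begin{proposition}\label{propDerivatives}
 Suppose that $u_0$ belongs to $\Fi$. For $T\geq1$ and $|t|\leq T$, we have
 \begin{equation}\label{eqnJm}
  J(\xi,t)\,m_T(\eta(\xi,t),t)\asymp m_T(\xi,0),\quad\xi\in\R,
 \end{equation}
 as well as, for every $n\geq0$,
 \begin{equation}\label{eqnDerivatives}
  |\partial_x^n\omega(x,t)|\leq CT^{-2}m_T(x,t)^{n+2},\quad x\in\R.
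 \end{equation}
\end{proposition}

\begin{proof}
 Since $\En$ is bounded, the integral of $j_T$ over $[-T,T]$ is bounded by Proposition~\ref{propAverage}, and~\eqref{eqnJm} follows from~\eqref{eqnLogJm}. Set $\beta_0=m_T(\xi,0)$ and $\rho=\beta_0^2/T^2$. Then $J+\rho/J\asymp\beta_0j_T$ and $j_T\leq C$ by~\eqref{eqnCrude}. Thus the first hypothesis of Lemma~\ref{lemDerivatives} holds with $\beta=C\beta_0$.

 To verify the second one, we show that
 \begin{equation}\label{eqnPolynomial}
  |Q|^{n+1}|\omega_0^{(n)}(\xi)|\leq C\int_Q\omega_0\,dx
 \end{equation}
 for all intervals $Q\ni\xi$ of length at most $\per$. Let $N\geq n$ be at least as large as the orders of all zeros of $\omega_0$. Taylor's formula and the equivalence of norms on polynomials of degree at most $N$ give
 \[
  \sum_{i=0}^N|Q|^{i+1}|\omega_0^{(i)}(\xi)|\leq C\int_Q\omega_0\,dx+C|Q|^{N+2}.
 \]
 The left-hand side is at least $c|Q|^{N+1}$, so the last term can be absorbed when $|Q|$ is small. For longer intervals, the bound~\eqref{eqnPolynomial} holds because the zeros of $\omega_0$ are isolated.

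 If we let $Q$ be a $T$-cell, then~\eqref{eqnPolynomial} and~\eqref{eqnCell} yield $|\omega_0^{(n)}(\xi)|\leq C\rho\beta_0^n$. Now~\eqref{eqnDerivatives} follows from Lemma~\ref{lemDerivatives} and~\eqref{eqnJm}.
\end{proof}

Proposition~\ref{propAverage} shows that $m_T$ is of order $T$ at most times on each fixed characteristic. In order to use~\eqref{eqnDerivatives}, we need this on all characteristics at once. The point of the next proof is that only a few of them have to be examined on each scale.

\begin{proposition}\label{propSup}
 Suppose that $u_0$ belongs to $\Fi$. There is a $p>0$ such that, whenever $T=2^b$ with an integer $b\geq1$, the bound
 \begin{equation}
  \max_{x\in\R}m_T(x,t)\leq CTb^p
 \end{equation}
 holds for all $t\in[-T,T]$ outside of a set of measure at most $CT/b$.
\end{proposition}

\begin{proof}
 From~\eqref{eqnDoubling} we get $j_\kappa\leq C(\tau/\kappa)^\delta j_\tau$ for $1\leq\tau\leq\kappa$. By Proposition~\ref{propAverage}, the integral of $j_\tau$ over a time interval of length $\tau$ is bounded. Hence there is a power of two $K\asymp b^{1/\delta}$ such that
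 \begin{equation}\label{eqnShort}
  \int_I(j_\kappa+j_{2\kappa})\,dt\leq\frac1b
 \end{equation}
 along every characteristic whenever $\kappa\geq K$ and $|I|=\kappa/K$. If $K\geq T$, then the claim follows from~\eqref{eqnCrude}, so we may suppose that $K<T$.

 Let $\kappa$ be a power of two with $K\leq\kappa<T$. We divide a period into $\kappa$-cells at time zero and transport them with the flow. We also divide $[-T,T]$ into intervals $I$ of length $\kappa/K$. Call a cell {\em marked} during $I$ if $|q_\kappa|>1/b$ somewhere on it at the initial time of $I$. By Lemma~\ref{lemSquare}, at most $Cb^2$ cells are marked during $I$. By~\eqref{eqnLogJm} and~\eqref{eqnShort}, we have $|q_\kappa|\leq2/b$ on all other cells throughout $I$.

 On any one cell, all values of $m_\kappa$ are comparable by~\eqref{eqnCell}. Applying~\eqref{eqnShort} to a single characteristic in this cell, we see that the maximum of $m_\kappa$ over the cell exceeds $L\kappa$ only on a subset of $I$ of measure at most $C\kappa/L=CK|I|/L$. We take $L=b^4K$ and discard these subsets for all marked cells, all intervals $I$ and all of the at most $b$ values of $\kappa$. The discarded set has measure at most $CT/b$.

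 Now let $t$ be a remaining time and $x\in\R$. Suppose first that $x$ lies in a marked cell at time $t$ for some $\kappa$, and take the largest such $\kappa$. Then $m_{2\kappa}(x,t)\leq Cm_\kappa(x,t)\leq CL\kappa$, and $|q_\tau(x,t)|\leq2/b$ for all powers of two $\tau$ with $\kappa<\tau<T$. Summing over $\tau$ gives $m_T(x,t)/T\leq C\E^2L$. If there is no such $\kappa$, then we get $m_T(x,t)/T\leq\E^2m_K(x,t)/K\leq CK$ in the same way. This proves the claim with $p=4+1/\delta$.
\end{proof}

\section{Sobolev norms}

We are now ready to estimate the norms of $u(t)$, and begin with the lower bound.

\begin{theorem}\label{thmLower}
 Suppose that $u_0$ belongs to $\Ze$, and let $s>5/2$ and $n\geq3$. For every $\eps>0$ there is a $c_\eps>0$ with the following property: If $\kappa\geq1$ and $I$ is a bounded time interval with $|I|\geq\kappa(1+\En(\tau))$ for all $\tau\in[1,\kappa]$, then
 \begin{equation}\label{eqnLower}
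  \|u(t)\|_{H^s}\geq c_\eps\kappa^{s-5/2},\qquad \|u(t)\|_{C^n}\geq c_\eps\kappa^{n-2},
 \end{equation}
 for all $t\in I$ outside of a set of measure at most $\eps|I|$.

 In particular, for every $\gamma>0$ we have $\|u(t)\|_{H^s}\geq|t|^{s-5/2-\gamma}$ and $\|u(t)\|_{C^n}\geq|t|^{n-2-\gamma}$ outside of a set of density zero.
\end{theorem}

\begin{proof}
 Let $x_0=x_0(t)$ be a characteristic on which $\omega$ vanishes. Along it, Proposition~\ref{propAverage} gives
 \[
  \int_I\Bigl(\frac{m_\tau}\tau+\frac\tau{m_\tau}\Bigr)dt\leq C|I|,\quad 1\leq\tau\leq\kappa.
 \]
 We apply this with $\kappa$ itself and with $\tau=\kappa/L$, where $L\geq1$ will be chosen below, independently of $\kappa$ and $I$. Since the norms are bounded from below by~\eqref{eqnBoundsu}, we may suppose that $\kappa$ is large. There is a number $A\geq1$, depending on $\eps$ but not on $L$, such that
 \[
  m_\kappa(x_0,t)\geq\kappa/A,\qquad m_\tau(x_0,t)\leq A\tau,
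 \]
 for all $t\in I$ outside of a set of measure at most $\eps|I|$. Fix such a time and set $h=2A/\kappa$ and $H=1/(4A\tau)$, so that $h/H=8A^2/L$. The two inequalities in~\eqref{eqnKac} show that
 \begin{equation}\label{eqnMeans}
  \frac1h\int_{x_0-h}^{x_0}\omega\,dx\geq\frac1{8A^2},\qquad \frac1H\int_{x_0-H}^{x_0}\omega\,dx\leq8A^2.
 \end{equation}

 Let $\chi$ be a smooth function with support in $[0,1/2]$ and integral one, whose moments of orders $1,\ldots,N$ vanish for some $N>\max(s,n)$. Denote by $g$ the convolution of $\omega$ with $\chi(\,\cdot\,/H)/H$. By the second inequality in~\eqref{eqnMeans}, we have $|g'|\leq CA^2/H$ on $[x_0-H/2,x_0]$. Since $\omega$ vanishes at $x_0$, the first inequality then gives
 \[
  \frac1{8A^2}\leq\frac{CA^4}L+2\|\omega-g\|_{C^0},
 \]
 provided that $L\geq16A^2$. We fix $L$ so large that $\|\omega-g\|_{C^0}\geq1/(32A^2)$. On the other hand, the Cauchy--Schwarz inequality for the Fourier series and Taylor's formula yield, respectively,
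 \[
  \|\omega-g\|_{C^0}\leq CH^{s-5/2}\|\omega\|_{H^{s-2}},\qquad \|\omega-g\|_{C^0}\leq CH^{n-2}\|\omega\|_{C^{n-2}}.
 \]
 As $H=L/(4A\kappa)$, this proves~\eqref{eqnLower}.

 By Proposition~\ref{propSmooth}, we may take $I=[-T,T]$ and $\kappa=T^{1-\sigma}$ for any $\sigma\in(0,1)$ once $T$ is large. Since $\sigma$ and $\eps$ are arbitrary, the last claim follows.
\end{proof}

The following upper bound holds at all times and for all initial data in $\D$.

\begin{theorem}\label{thmUpper}
 For every $s\geq0$, we have
 \begin{equation}
  \log\|u(t)\|_{H^s}\leq C\bigl(\log|t|+\En(|t|)\bigr),\quad |t|\geq2.
 \end{equation}
 In particular, we have $\|u(t)\|_{H^s}=O(\exp(|t|^\eps))$ for every $\eps>0$. The growth is at most polynomial if $u_0$ belongs to $\Fi$ or if $\omega_0$ has only finitely many intervals of monotonicity in a period.
\end{theorem}

\begin{proof}
 Let $T\geq2$. From~\eqref{eqnLogJm}, \eqref{eqnAverage} and~\eqref{eqnCrude} with $\kappa=T$, we infer that $J$ and $1/J$ are at most $CT^2\E^{\En(T)}$ on $[-T,T]$. Lemma~\ref{lemDerivatives} with $\rho=1$ and $\beta=CT^3\E^{\En(T)}$ then bounds each derivative of $\omega$ by a power of $CT\E^{\En(T)}$. The remaining claims follow from Propositions~\ref{propSmooth} and~\ref{propLimit}.
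\end{proof}

When the zeros have finite order, we are able to determine the exact exponent.

\begin{theorem}\label{thmExact}
 Suppose that $u_0$ belongs to $\Fi$. For all $s\geq0$ and all integers $n\geq0$, we have
 \begin{equation}
  \frac{\log\|u(t)\|_{H^s}}{\log|t|}\to\max\Bigl(s-\frac52,0\Bigr),\qquad \frac{\log\|u(t)\|_{C^n}}{\log|t|}\to\max(n-2,0),
 \end{equation}
 in density as $|t|\to\infty$.
\end{theorem}

\begin{proof}
 The lower bounds follow from Theorem~\ref{thmLower} and~\eqref{eqnBoundsu}. Let $T$ be a large power of two and let $t\in[-T,T]$ be outside of the exceptional set in Proposition~\ref{propSup}, whose measure is $o(T)$. Then~\eqref{eqnDerivatives} gives
 \begin{equation}\label{eqnCn}
  \|\omega(t)\|_{C^N}\leq CT^N(\log T)^{p(N+2)},\quad N\geq0,
 \end{equation}
 which settles the claim about $C^n$.

 Next, set $\sigma=s-2$ and $R=T^{1+\gamma}$ with some $\gamma>0$. For frequencies up to $R$, we use Lemma~\ref{lemFourier} on dyadic blocks, where $M$ is controlled by~\eqref{eqnCn} with $N=0$. For higher frequencies, we use~\eqref{eqnCn} with some $N>\sigma$. This gives
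 \[
  \|\omega(t)\|_{H^\sigma}^2\leq C(\log T)^C\bigl(R^{\max(2\sigma-1,0)}+R^{2\sigma-2N}T^{2N}\bigr).
 \]
 The last term is at most one if $N$ is large enough. Since $\gamma$ is arbitrary, the claim about $H^s$ follows.
\end{proof}

For norms of high order, no times need to be excluded in order to see polynomial growth. The reason is that a return to a regular profile would change the limit in Proposition~\ref{propLimit}.

\begin{theorem}\label{thmAll}
 Suppose that $u_0$ belongs to $\Fi$. There are $s_0$ and $\gamma_0>0$ such that for every $s\geq s_0$ we have
 \begin{equation}
  |t|^{\gamma_0}\leq\|u(t)\|_{H^s}\leq|t|^C
 \end{equation}
 whenever $|t|$ is large enough.
\end{theorem}

\begin{proof}
 The upper bound is contained in Theorem~\ref{thmUpper}. Let $\xi_1,\ldots,\xi_r$ be the zeros of $\omega_0$ in one period and $n_1,\ldots,n_r$ their orders. We fix an integer $N$ that exceeds $2/\delta$ and all the numbers $n_i+1$. If the lower bound fails for $s_0=N+3$ and every $\gamma_0>0$, then there is a sequence of times $t$ with $T=|t|\to\infty$ along which $\|\omega(t)\|_{C^N}\leq T^{o(1)}$.

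 Let $p_{ik}$ be the $k$-th Taylor coefficient of $\omega(t)$ at $x_i=\eta(\xi_i,t)$. After passing to a subsequence, there is a $\gamma>0$ such that each $p_{ik}$ with $k<N$ is either {\em small}, meaning that $p_{ik}=O(T^{-\gamma})$, or {\em large}, meaning that $|p_{ik}|=T^{o(1)}$. For each $i$, at least one of them is large. Otherwise, Taylor's formula with $h=T^{-\gamma/(N+1)}$ would bound the integral in~\eqref{eqnMass} by $h^{N+1}T^{o(1)}$, which is impossible. Let $n_i'$ be the lowest order of a large coefficient at $x_i$.

 We claim that $n_i'>n_i$. Write $n=n_i$ and evaluate $J$ at $(\xi_i,t)$. Since $\omega_0(\xi_i)=0$, the formula for $\lambda_\xi$ in the proof of Lemma~\ref{lemDerivatives} gives
 \[
  B:=\frac{J_\xi}J=\int_0^tJu\,dt'.
 \]
 The integral of $m_T$ between $0$ and $t$ is at most $CT^2$ by Proposition~\ref{propAverage}, and hence the integral of $1/m_T$ is bounded from below by the Cauchy--Schwarz inequality. From~\eqref{eqnJm} and~\eqref{eqnDoubling}, we thus get $|B|\geq c\,m_T(\xi_i,0)\geq cT^\delta$. If $a>0$ and $a'$ denote the Taylor coefficients of $\omega_0$ at $\xi_i$ of orders $n$ and $n+1$, then expanding~\eqref{eqnPush} yields
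 \[
  p_{in}J^{n+2}=a,\qquad p_{i,n+1}J^{n+3}=a'-\Bigl(\frac n2+2\Bigr)aB.
 \]
 The second identity forces $J\geq T^{\delta/(n+3)-o(1)}$, so that $p_{in}$ cannot be large by the first one. As the coefficients of lower order vanish, we indeed have $n_i'>n_i$.

 Now set $\kappa=T^{\gamma/4}$ and define $h_i$ by $\kappa^2|p_{in_i'}|h_i^{n_i'+2}=1$, so that $h_i$ decays like a power of $T$. In the Taylor expansion of $\kappa^2h_i^2\omega(x_i+h_iy,t)$, the terms of order below $n_i'$ are $O(\kappa^2T^{-\gamma})$, while those of higher order and the remainder are at most $h_iT^{o(1)}$. Since $\omega$ is non-negative, it follows that $n_i'$ is even and that this function converges to $y^{n_i'}$ locally uniformly.

 For fixed $R$, the integral of $\sqrt\omega$ over $[x_i-Rh_i,x_i+Rh_i]$ is $O(1/\kappa)$, whereas its integral between two consecutive zeros is a positive constant. Thus these intervals are eventually disjoint modulo $\per$. Lemma~\ref{lemModel} now shows that
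 \[
  \liminf\En(\kappa)\geq E_{n_1'}+\dots+E_{n_r'}>E_{n_1}+\dots+E_{n_r}.
 \]
 Because $\En$ does not depend on time, this contradicts Proposition~\ref{propLimit}.
\end{proof}

Together with known results, Theorem~\ref{thmLower} tells precisely which smooth periodic solutions remain bounded.

\begin{corollary}
 For a nonzero solution of~\eqref{eqnCH} with smooth periodic initial data, exactly one of the following alternatives holds:
 \begin{enumerate}
  \item The initial momentum changes sign and the solution breaks in finite time.
  \item The initial momentum has no zeros and the solution is global and bounded in $H^s$ for every $s$.
  \item The initial momentum has a zero but does not change sign. The solution is global and, for every $s>5/2$, it is unbounded in $H^s$ in both directions of time and satisfies~\eqref{eqnIntroLow} outside of a set of density zero.
 \end{enumerate}
\end{corollary}

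\begin{proof}
 The first case is the breaking criterion recalled in the introduction, and the third one is Theorem~\ref{thmLower}. The second case is the setting of \cite{comc99}, and we recall the argument for $\omega>0$. In the variable $y$ with $dy=\sqrt\omega\,dx$, equation~\eqref{eqnISP} becomes Hill's equation with period $\Lambda$, discriminant $\Delta$ and potential
 \[
  W=\frac{g_{yy}}g+\frac1{4g^4},\qquad g=\omega^{1/4}.
 \]
 The integrals of the Korteweg--de Vries equation are determined by $\Delta$ and control all Sobolev norms of $W$; see \cite{la75,mctr76}. The mean of $W$ bounds the $L^2$ norm of $g_y/g$, and the integral of $g^{-2}$ with respect to $y$ over a period equals $\per$. Hence $g$ and $1/g$ are bounded uniformly in time, and then so are all derivatives of $g$.
\end{proof}

\begin{remark}
 If a dispersion term $2ku_x$ is added to the left-hand side of~\eqref{eqnCH}, then $u(x-kt,t)+k$ solves~\eqref{eqnCH}. All our results therefore carry over to this equation, with $\omega+k$ in place of $\omega$.
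\end{remark}

\begin{remark}
 Two questions are left open. We do not know whether the exceptional set of times in Theorem~\ref{thmExact} can be removed, nor whether the exponent $s-5/2$ is still exact when $\omega_0$ has zeros of infinite order. For such data, we have only the bounds in Theorems~\ref{thmLower} and~\ref{thmUpper}.
\end{remark}

\end{document}
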